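\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\djk}{DJ_{K}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title[Higher Whitehead products in the metastable range]{Higher Whitehead products in toric topology: the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

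\begin{abstract}
The map $\tw$ from the moment-angle complex $\zk$ to the Davis-Januszkiewicz space $\djk$ is known to be a sum of iterated higher Whitehead products when the homology of the full subcomplexes of $K$ is free and comes from missing faces. We show that, after inverting finitely many primes, boundaries of missing faces may be replaced by arbitrary cycles which are neighbourly up to half their dimension. This covers almost all simplicial complexes. In the same range we determine exactly when, rationally, the products can be built from the coordinate $2$-spheres alone. We also prove an integral version, which settles that question for all two-dimensional complexes. An example shows that the range cannot be enlarged for products of these kinds.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex on the vertex set $[m]=\{1,\ldots,m\}$. The moment-angle complex $\zk=(D^2,S^1)^K$ and the Davis-Januszkiewicz space $\djk=(\mathbb{C}P^\infty,\ast)^K$ are the basic spaces of toric topology~\cite{BP}. They fit into a homotopy fibration
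\[\zk\stackrel{\tw}{\longrightarrow}\djk\longrightarrow(\mathbb{C}P^\infty)^m.\]
Writing $K_I$ for the full subcomplex on $I$, Hochster's formula gives
\begin{equation}\label{hochster}
\rH_s(\zk)\cong\bigoplus_{\emptyset\neq I\subseteq[m]}\rH_{s-|I|-1}(K_I).
\end{equation}
Often $\zk$ is a wedge of spheres, and one then wants to know how these spheres map to $\djk$.

Let $a_j\in\pi_2(\djk)$ be the class of the $j^{th}$ coordinate sphere. A missing face $\sigma$, that is, a minimal non-face, determines a higher Whitehead product $w_\sigma$ of the $a_j$ with $j\in\sigma$. For directed $MF$-complexes, Grbi\'c and Theriault~\cite{GT} identified $\tw$ with a sum of classes
\begin{equation}\label{old}
w_{\sigma,I}=[\ldots[[w_\sigma,a_{j_1}],a_{j_2}],\ldots,a_{j_l}],\qquad I=\sigma\sqcup\{j_1,\ldots,j_l\}.
\end{equation}
Iriye and Kishimoto~\cite{IK2} extended this to totally fillable complexes. The classes~\eqref{old} suffice exactly when each $\rH_*(K_I)$ is free and generated by boundaries of missing faces; see Abramyan and Panov~\cite{AP} and Amelotte and Briggs~\cite{AB}. These are the homology missing face complexes of~\cite{BG}. The other known cases are built by the substitution and gluing operations of~\cite{A,AP}, and a recent summary is in~\cite{PTV}. Buchstaber and Panov~\cite[Problem 8.4.5]{BP} asked if iterated higher Whitehead products of the $a_j$ suffice whenever $\zk$ is a wedge of spheres. For products formed with canonical null homotopies, Abramyan~\cite{A} showed that they do not.

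The aim of this paper is to treat cycles of arbitrary shape, subject to a bound on their dimension. A complex is \emph{$k$-neighbourly} if every set of at most $k+1$ vertices is a face.

\begin{definition}
An $i$-cycle of $K$ is \emph{neighbourly} if it lies in an $\lceil i/2\rceil$-neighbourly full subcomplex. We call $K$ an \emph{$NC$-complex} if every $\rH_*(K_I;\Q)$ is spanned by neighbourly cycles.
\end{definition}

Homology missing face complexes are $NC$-complexes, while substitution complexes need not be. Every $\lceil\dim K/2\rceil$-neighbourly complex is an $NC$-complex, and it follows that the proportion of $NC$-complexes among all complexes on $[m]$ tends to $1$ (Proposition~\ref{families}). For $\lceil\dim K/2\rceil$-neighbourly complexes a wedge decomposition of $\zk$ was found by Iriye and Kishimoto~\cite{IK1}, but it does not describe $\tw$.

We use higher Whitehead products in the sense of Porter~\cite{P1}. Thus $[f_1,\ldots,f_r]$ is a set of homotopy classes, and any element of it is called a \emph{product with entries} $f_1,\ldots,f_r$. Let $\cW$ be the smallest graded subgroup of $\pi_*(\djk)$ which contains the $a_j$ and all products with entries in $\cW$. A \emph{coordinate product} is a product each of whose entries of degree $2$ is one of the $a_j$. Let $\cW_0$ be the smallest graded subgroup which contains the $a_j$ and all coordinate products with entries in $\cW_0$. Entries may be sums, and may be zero. So we admit more products than \cite{A,AP} do. This should be kept in mind in the positive results, and it strengthens the negative ones. For $J\subseteq[m]$ put $t_J=\sum_{j\in J}a_j$.

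\begin{theorem}\label{main}
Let $K$ be an $NC$-complex. There is a map $\bigvee_\alpha S^{n_\alpha}\to\zk$, which is a homotopy equivalence after inverting finitely many primes, whose composite with $\tw$ is a wedge sum of maps of the following forms:
\begin{enumerate}
\item[(a)] $w_{\sigma,I}$, for a missing face $\sigma$;
\item[(b)] $[\ldots[\omega,a_{j_1}],\ldots,a_{j_l}]$, where $\omega\in[f,t_J,\ldots,t_J]$, the class $f\in\cW$ has infinite order and degree at least $3$, and $j_1,\ldots,j_l$ are $l\geq0$ distinct vertices outside $J$.
\end{enumerate}
\end{theorem}

Next we decide when the sums $t_J$ can be avoided. Say that \emph{$\tw$ is a sum of iterated coordinate products} if there is a homotopy equivalence from a wedge of spheres to $\zk$ whose composite with $\tw$ lies in $\cW_0$ on each sphere. Say that this holds \emph{rationally} if the same is true with a rational homotopy equivalence.

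\begin{definition}
A complex of dimension $i$ is a \emph{circuit} if it carries a nonzero reduced rational $i$-cycle and no proper subcomplex does. A \emph{hole} of $K$ is a full subcomplex which is a circuit but is not the boundary of a simplex.
\end{definition}

The holes of a graph are its chordless cycles of length at least four.

\begin{theorem}\label{holes}
If a complex $K$ has a hole, then $\tw$ is not a sum of iterated coordinate products, even rationally. An $NC$-complex has $\tw$ rationally a sum of iterated coordinate products if and only if it has no hole.
\end{theorem}

The positive half rests on an integral statement, which contains the theorems on $\djk$ in~\cite{GT,IK2} and the homology missing face case.

\begin{theorem}\label{integral}
Suppose that every $\rH_i(K_I;\Z)$ is free, and is generated by boundaries of missing faces together with the Hurewicz images of stable homotopy classes in $\pi_i^s(|L|)$, where $L$ runs over the proper subcomplexes of the $\lceil i/2\rceil$-neighbourly complexes $K_J$ with $J\subseteq I$. Then $\zk$ is a wedge of spheres and $\tw$ is a sum of iterated coordinate products.
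\end{theorem}

\begin{corollary}\label{dimtwo}
Suppose that $\dim K\leq2$, or that $K$ lies between the $(i-1)$-skeleton and the $i$-skeleton of a simplex for some $i\geq2$. Then $\tw$ is a sum of iterated coordinate products if and only if $\zk$ is a wedge of spheres and $K$ has no hole.
\end{corollary}

One might hope to assume in Theorems~\ref{main} and~\ref{holes} only that $\zk$ is a wedge of spheres. This fails as soon as the dimension bound is exceeded by one.

\begin{theorem}\label{sharp}
There is a $2$-neighbourly complex $K$ of dimension $5$ on $9$ vertices, with no hole, such that $\zk$ is a wedge of spheres and the following holds. A generator of $H^{15}(\zk;\Q)\cong\Q$ vanishes on every coordinate product, and on every product in $[f,t,\ldots,t]$ with $t$ of degree $2$ and $f$ of degree at least $3$.
\end{theorem}

Two questions are left open. We have no bound on the primes inverted in Theorem~\ref{main}. Also, Theorem~\ref{sharp} excludes only the two kinds of product it names, so we do not know whether products with unrestricted entries suffice whenever $\zk$ is a wedge of spheres.

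\section{The families of complexes}

This section collects the combinatorial input. Throughout, $n\geq2$. A complex is $(n-2)$-neighbourly exactly when its missing faces have at least $n$ vertices, and then all its cycles of dimension $i\leq 2n-4$ are neighbourly. For a face $A$, let $K\setminus A$ be the subcomplex of faces not containing $A$.

\begin{lemma}\label{bottom}
If $K$ is $(n-2)$-neighbourly and $I\neq\emptyset$, then $\rH_i(K_I;\Z)=0$ for $i<n-2$, and $\rH_{n-2}(K_I;\Z)$ is generated by boundaries of missing faces.
\end{lemma}

\begin{proof}
The complex $K_I$ contains the $(n-2)$-skeleton of the simplex on $I$. The $(n-2)$-cycles of that skeleton are generated by the boundaries of the $n$-element subsets, and each such subset is a face or a missing face.
\end{proof}

The next argument is a standard one in the study of Golod complexes; compare~\cite{IK3}.

\begin{lemma}\label{cliques}
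Let $\Bbbk$ be $\Z$ or $\Q$. Suppose that $H_*(\zk;\Bbbk)$ is free and all products in $\rH^*(\zk;\Bbbk)$ vanish. Then each $\rH_*(K_I;\Bbbk)$ is generated by boundaries of missing edges and cycles in $1$-neighbourly full subcomplexes.
\end{lemma}

\begin{proof}
Let $\{a,b\}\subsetneq I$ be a missing edge, so $K_I=K_{I-a}\cup K_{I-b}$. The Mayer-Vietoris boundary map is induced by the inclusion of $K_I$ in the join $K_{\{a,b\}}\ast K_{I-a-b}$. By~\cite[Theorem 4.5.8]{BP} it is dual to multiplication by the generator of $\rH^0(K_{\{a,b\}})$, so it is zero. Thus $\rH_*(K_I)$ is generated by the images of $\rH_*(K_{I-a})$ and $\rH_*(K_{I-b})$. Now induct on $|I|$.
\end{proof}

\begin{proposition}\label{families}
Each of the following implies that $K$ is an $NC$-complex:
\begin{enumerate}
\item[(a)] every $\rH_*(K_I;\Q)$ is spanned by boundaries of missing faces;
\item[(b)] $K$ is $\lceil\dim K/2\rceil$-neighbourly;
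\item[(c)] $\dim K\leq2$ and $\zk$ is rationally a wedge of spheres.
\end{enumerate}
The proportion of complexes on $[m]$ satisfying {\rm(b)} tends to $1$ as $m\to\infty$.
\end{proposition}

\begin{proof}
The boundary of an $(i+1)$-simplex is $i$-neighbourly, which gives (a). Case (b) is immediate, and (c) follows from Lemma~\ref{cliques}. Korshunov~\cite{Ko} proved that in almost all antichains of subsets of $[m]$, every member has size within $3/2$ of $m/2$. Complexes correspond bijectively to antichains through their facets, and also through their missing faces. So almost all complexes have dimension at most $(m+1)/2$ and no missing face with fewer than $(m-3)/2$ vertices. For large $m$ this implies (b).
\end{proof}

A circuit is pure, and its top-dimensional cycle is unique up to a scalar and involves every facet. By induction on the support, every rational cycle is a sum of cycles carried by circuits. We need one integral refinement of this.

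\begin{lemma}\label{lattice}
Let $i\geq2$, and let $K$ be $(i-1)$-neighbourly, of dimension at most $i$, and not a circuit. Then $H_i(K;\Z)$ is generated by the images of the groups $\pi_i^s(|L|)$ for proper subcomplexes $L$.
\end{lemma}

\begin{proof}
Let $Z=H_i(K;\Z)$, which we may assume is nonzero. We claim that $Z$ is generated by the subgroups $H_i(K\setminus A;\Z)$ for facets $A$. If $Z$ has rank one, this is because the support of a generator is a circuit and so is not $K$. Suppose the rank is at least two and let $\ell$ be a prime. As $Z$ is a direct summand of the chain group, there are two $i$-faces whose coefficient functionals on $Z$ are independent modulo $\ell$. Their kernels generate $Z$ locally at $\ell$, which proves the claim.

The complex $K\setminus A$ contains the $(i-1)$-skeleton of the simplex, with at most one $(i-1)$-face removed, and $m\geq i+2$. So it has no reduced homology below degree $i-1$. Its stable Hurewicz map is therefore onto in degree $i$.
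\end{proof}

\section{Higher Whitehead products and holes}

Let $P=S^{d_1}\times\cdots\times S^{d_r}$, with $r\geq2$ and all $d_s\geq2$, have dimension $N+1$. Its fat wedge $FW$ is the complement of the open top cell. For $f_s\in\pi_{d_s}(X)$, the set $[f_1,\ldots,f_r]$ consists of the composites $S^N\to FW\to X$ of the attaching map of that cell with a map restricting to $f_s$ on $S^{d_s}$. Such composites are null after suspension, so they have zero Hurewicz image in $X$. For $N\geq3$ we identify $\pi_N(\djk)$ with $\pi_N(\zk)$ using $\tw$, which is induced by the map $(D^2,S^1)\to(S^2,\ast)$. We write $h(\omega)$ for the Hurewicz image in $H_N(\zk)$, and regard the groups $\rH_i(K_I)$ as summands by~\eqref{hochster}.

Write $\cZ_I=\cZ_{K_I}$, and let $\rho_j$ be the idempotent self-map of $\zk$ that sets the $j^{th}$ coordinate equal to the basepoint $1$. Let $\hZ_I$ be the image of $\cZ_I$ in the smash product $(D^2)^{\wedge I}$, and $c\colon\cZ_I\to\hZ_I$ the quotient map. By~\cite{BBCG}, there is a natural equivalence $\hZ_I\simeq\Sigma^{|I|+1}|K_I|$, and the composites $\zk\to\cZ_I\to\hZ_I$ give a stable equivalence $\zk\simeq\bigvee_I\hZ_I$. This induces~\eqref{hochster}. Under it, $\rho_j$ kills the summands with $j\in I$ and fixes the others.

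Let $\Q[v]=\Q[v_1,\ldots,v_m]$, write $v_I=\prod_{j\in I}v_j$, and let $R=H^*(\djk;\Q)$ be the Stanley-Reisner ring. The space $\djk$ is formal~\cite{NR}. The Koszul algebra $R\otimes\Lambda(u_1,\ldots,u_m)$, with $du_j=v_j$, is a model for $\zk$. In it, $v_\tau u_{I-\tau}$ corresponds up to sign to the cochain of $K_I$ dual to the face $\tau$~\cite[Sections 4.5 and 8.1]{BP}.

The following calculation is known~\cite{A,AP,AB}.

\begin{lemma}\label{outer}
Let $\omega\in\pi_N(\cZ_J)$ have $h(\omega)=z\in\rH_i(K_J)$, and let $j\notin J$. Then $h([\omega,a_j])$ is, up to sign, the image of $z$ in $\rH_i(K_{J\cup j})$. In particular, $h(w_{\sigma,I})=\pm[\partial\sigma]\in\rH_*(K_I)$.
\end{lemma}

\begin{proof}
A lift of $[\omega,a_j]$ is the composite
\[\partial(D^N\times D^2)\longrightarrow (S^N\times S^1)\cup(\ast\times D^2)\stackrel{\omega\times1}{\longrightarrow}\cZ_{J\cup j}.\]
Its Hurewicz image is $\pm h(\omega)\times[S^1]$, and $\hZ_J\wedge S^1\subseteq\hZ_{J\cup j}$ is a suspension of $K_J\subseteq K_{J\cup j}$. The lift of $w_\sigma$ is the inclusion of the sphere $\cZ_\sigma$.
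\end{proof}

\begin{proposition}\label{necessary}
Let $K_I$ be a hole of dimension $i$. If $\omega$ is a coordinate product, then the component of $h(\omega)$ in $\rH_i(K_I;\Q)$ is zero.
\end{proposition}

\begin{proof}
The retraction $\djk\to DJ_{K_I}$ sends each $a_j$ to $a_j$ or $0$. So we may assume that $I=[m]$, provided that zero entries of degree $2$ are allowed. Let $F\colon FW\to\djk$ define $\omega$, where $\dim P=m+i+2$. Put $\ell_j=F^*v_j\in H^2(FW)=H^2(P)$ and $A=\{j\mid\ell_j\neq0\}$.

The $\ell_j$ are sums of disjoint sets of generators, so $\prod_{j\in\sigma}\ell_j\neq0$ in $H^*(P)$ for all $\sigma\subseteq A$. If such a $\sigma$ were a missing face, this product would vanish on $FW$ and hence have top degree, giving $2|\sigma|=m+i+2$. As $|\sigma|\leq m$ and $|\sigma|\leq i+2$, this forces $\sigma=[m]$, contrary to the definition of a hole. Thus $A$ lies in a facet $\tau$.

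Let $E\to\djk$ be the torus bundle with Chern classes $v_j$ for $j\notin A$. It has the model $R\otimes\Lambda(u_j\mid j\notin A)$, and $\tw$ factors through it. Since $K$ is a circuit, $v_\tau u_{[m]-\tau}$ represents a generator $\xi$ of $\rH^i(K;\Q)$. This cocycle lies in the model of $E$, so $\xi$ is the restriction of a class on $E$. But $F$ lifts to $E$, so $\omega$ is a Whitehead product in $E$ and has zero Hurewicz image there. Hence $\xi$ vanishes on $\omega$.
\end{proof}

\section{Defining systems for coordinate products}\label{sec:systems}

In this section we construct coordinate products from stable homotopy classes. The construction of~\cite{A,AP} applies to a cycle which is a join with the boundary of a simplex. We replace the join by an arbitrary subcomplex, using obstruction theory. The obstructions are controlled by the commuting idempotents $\rho_j$. Let $\varepsilon_I=\prod_{j\in I}(1-\rho_j)$, acting on homotopy groups. Its image consists of the classes killed by every $\rho_j$ with $j\in I$. Let $Q=\Omega^\infty\Sigma^\infty$.

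\begin{lemma}\label{metastable}
If $K$ is $(n-2)$-neighbourly and $I\neq\emptyset$, then the map $c\colon\varepsilon_I\pi_s(\cZ_I)\to\pi_s^s(\hZ_I)$ is injective for $s\leq|I|+2n-4$ and surjective for $s\leq|I|+2n-3$.
\end{lemma}

\begin{proof}
We use the Goodwillie tower of the identity functor~\cite{G,J,AM}. For a simply connected space $X$ it is a natural tower $P_rX$ with $P_1X=QX$, and the connectivity of $X\to P_rX$ tends to infinity. The fibre of $P_rX\to P_{r-1}X$ is $D_rX=\Omega^\infty((\partial_r\wedge X^{\wedge r})_{h\Sigma_r})$, where $\partial_r$ is nonequivariantly a wedge of $(1-r)$-spheres.

Take $X=\cZ_I$. Passing to the image of $\varepsilon_I$ preserves the exact sequences of the tower. By the stable splitting, $\varepsilon_I\pi^s_*(X^{\wedge r})$ is the sum of the groups $\pi_*^s(\hZ_{I_1}\wedge\cdots\wedge\hZ_{I_r})$ with $I_1\cup\cdots\cup I_r=I$. By Lemma~\ref{bottom}, $\hZ_J$ has no reduced homology below degree $|J|+n-1$. So this sum vanishes below degree $|I|+r(n-1)$. The homotopy orbit spectral sequence now gives $\varepsilon_I\pi_s(D_rX)=0$ for $s\leq|I|+r(n-2)$. For every $r\geq2$ this includes $s\leq|I|+2n-4$. As $\varepsilon_I\pi_s(QX)=\pi_s^s(\hZ_I)$, the lemma follows.
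\end{proof}

\begin{proposition}\label{systems}
Let $K$ be $(n-2)$-neighbourly and $n-1\leq i\leq\min(2n-4,m-3)$. Let $A=\{j_1,\ldots,j_p\}$ be a face with $n-1\leq p\leq i+1$, and put $U=[m]-A$. For every $\alpha\in\pi_i^s(|K\setminus A|)$ there is a product $\omega\in[f,a_{j_1},\ldots,a_{j_p}]$ such that $h(\omega)$ is, up to sign, the image of $\alpha$ in $\rH_i(K;\Z)$. The entry $f$ is an integral combination of classes $w_{\sigma,U}$.
\end{proposition}

\begin{proof}
Put $k=m+i+2-2p$. The hypotheses give $k\geq3$, $n\geq3$ and $U\neq\emptyset$.

\medskip\noindent\textbf{Step 1}: \emph{Systems.}
Let $\cJ$ be a family of proper subsets of $A$ that is closed under taking subsets. A \emph{system} on $\cJ$ is a collection of maps $g_J\colon(D^2)^J\to\cZ_{U\cup J}$, for $J\in\cJ$, such that
\begin{equation}\label{system}
g_J(z)=\big(g_{J-j}(z_{J-j}),z_j\big)\quad\text{whenever }|z_j|=1.
\end{equation}
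Let $\cG(\cJ)$ be the space of systems, based at the inclusions $(D^2)^J\to\cZ_{U\cup J}$. An element $g\in\pi_k\cG(\cJ)$ is represented by maps on the spaces $D^k\times(D^2)^J$ which are given by these inclusions on $\partial D^k\times(D^2)^J$.

Suppose $J\subseteq A$ is not in $\cJ$ but all its proper subsets are. Formula~\eqref{system} and the inclusion of $(D^2)^J$, which exists since $A\in K$, define a map on $\partial(D^k\times(D^2)^J)$. Call its class $o_J(g)$. For $J\neq A$, restriction $\cG(\cJ\cup\{J\})\to\cG(\cJ)$ is a fibration with fibre $\Omega^{2|J|}\cZ_{U\cup J}$, and there is an exact sequence
\begin{equation}\label{exact}
\pi_{k+2|J|}(\cZ_{U\cup J})\to\pi_k\cG(\cJ\cup\{J\})\to\pi_k\cG(\cJ)\stackrel{o_J}{\longrightarrow}\pi_{k+2|J|-1}(\cZ_{U\cup J}).
\end{equation}
Let $\partial A$ be the family of all proper subsets. For $g\in\pi_k\cG(\partial A)$, the maps $\tw g_J$ and the inclusion of $(S^2)^A$ assemble into a map from the fat wedge of $S^k\times(S^2)^A$ to $\djk$. So $o_A(g)\in[g_\emptyset,a_{j_1},\ldots,a_{j_p}]$.

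Define \emph{stable systems} in the same way, with $Q\hZ_{U\cup J}$ in place of $\cZ_{U\cup J}$ and $g_{J-j}\wedge z_j$ on the right of~\eqref{system}. They form a space $\widehat{\cG}(\cJ)$, based at the constant system. As $U\neq\emptyset$, composing with $c$ gives a based map $\cG(\cJ)\to\widehat{\cG}(\cJ)$. It maps~\eqref{exact} to the corresponding stable sequence.

\medskip\noindent\textbf{Step 2}: \emph{There is $\hat g\in\pi_k\widehat{\cG}(\partial A)$ such that $o_A(\hat g)$ is, up to sign, the image of $\alpha$ in $\pi^s_{m+i+1}(\hZ_{[m]})$.}
Write $D^2=[0,1]\wedge S^1$, with $[0,1]$ based at $0$. For a subcomplex $L$ let $\mathcal{R}(L)=\bigcup_{\tau\in L}[0,1]^{\wedge\tau}\subseteq[0,1]^{\wedge m}$, where the coordinates outside $\tau$ equal $1$. Then $\mathcal{R}(L)\simeq\Sigma|L|$ naturally, and $\hZ_I=\mathcal{R}(K_I)\wedge S^I$ with $S^I=(S^1)^{\wedge I}$.

For $J\neq A$ put $Y_J=\mathcal{R}(K_{U\cup J})\wedge S^U$, and put $Y_A=\mathcal{R}(K\setminus A)\wedge S^U$. Then $Y_J\cap Y_{J'}=Y_{J\cap J'}$, and $Y_A$ is the union of the other $Y_J$. So the cube $J\mapsto Y_J$ is homotopy cocartesian, and $J\mapsto QY_J$ is homotopy cartesian. Its total homotopy fibre is the space of families of based maps $\beta_J\colon[0,1]^{\wedge J}\to QY_J$ such that $\beta_J$ restricts to $\beta_{J-j}$ where the $j^{th}$ coordinate is $1$. This contractible space fibres over the space of such families indexed by $J\neq A$, with fibre $\Omega^pQY_A$.

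Now $\alpha$ is an element of $\pi_{k+p-1}(QY_A)$, because $k+p-1=|U|+i+1$. It is therefore obtained by gluing compatible maps $\beta_J\colon S^k\wedge[0,1]^{\wedge J}\to QY_J$ for $J\neq A$. Smashing $\beta_J$ with $S^J$ gives maps
\[\hat g_J\colon S^k\wedge(D^2)^{\wedge J}\longrightarrow Q(Y_J\wedge S^J)=Q\hZ_{U\cup J}.\]
These define $\hat g$, and $o_A(\hat g)$ is the $p$-fold suspension of the glued map.

\medskip\noindent\textbf{Step 3}: \emph{Let $J$ be as in Step 1. For $g\in\pi_k\cG(\cJ)$ and $j\in U\cup J$ there is $g'$ with $cg'=cg$ and $o_J(g')=(1-\rho_j)o_J(g)$.}
If $j\in U$, take $g'=g-\rho_jg$, noting that $c\rho_j$ is constant.

Let $j\in J$. Attach $S^2$ to $D^2$ at the point $1$, and choose $\nu\colon D^2\to S^2\vee D^2$ which is the identity on the boundary circle and has degree $-1$ on $S^2$. Suppose $j\in J'\in\cJ$. By~\eqref{system}, on the circle $|z_j|=1$ the map $\rho_jg_{J'}$ is independent of $z_j$ and equals the value of $g_{J'}$ at $z_j=1$. So $\rho_jg_{J'}$ on $S^2=D^2/S^1$, and $g_{J'}$ on $D^2$, define a map whose $j^{th}$ variable ranges over $S^2\vee D^2$. Let $g'_{J'}$ be its composite with $\nu$ in that variable. If $j\notin J'$ put $g'_{J'}=g_{J'}$. Then $g'$ satisfies~\eqref{system}. The composite of $\nu$ with the collapse of $S^2$ is homotopic to the identity relative to $S^1$. This homotopy returns $g'$ to the basepoint on $\partial D^k$. It also gives $cg'=cg$, since $c\rho_j$ is constant.

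Write $D=D^k\times(D^2)^{J-j}$. Then $o_J(g')$ factors through the union of
\[\partial(D\times D^2)\qquad\text{and}\qquad(\partial D\times S^2)\cup(D\times\{1\}).\]
These are homotopy spheres meeting in the disc $D\times\{1\}$. The map on the first is $o_J(g)$, the map on the second is $\rho_jo_J(g)$, and $\nu$ induces degrees $1$ and $-1$ on them. This proves the claim.

Doing this for each $j\in U\cup J$ in turn, we can arrange that $o_J(g)$ lies in the image of $\varepsilon_{U\cup J}$, without changing $cg$. At the same time $g_\emptyset$, if it is defined, is replaced by $\varepsilon_Ug_\emptyset$.

\medskip\noindent\textbf{Step 4}: \emph{Lifting $\hat g$.}
Starting from the empty family, add the proper subsets $J$ of $A$ one at a time in order of size. Suppose $g\in\pi_k\cG(\cJ)$ has $cg=\hat g|_{\cJ}$. By Step 3, assume that $o_J(g)$ is in the image of $\varepsilon_{U\cup J}$. Its degree is
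\[k+2|J|-1=|U\cup J|+i+1-(p-|J|)\leq|U\cup J|+2n-4.\]
Since $\hat g$ extends over $J$, we have $c\,o_J(g)=0$. So $o_J(g)=0$ by Lemma~\ref{metastable}, and $g$ extends over $J$. The image of the extension under $c$ differs from $\hat g$ by an element coming from $\pi^s_{k+2|J|}(\hZ_{U\cup J})$. By the surjectivity in Lemma~\ref{metastable} we can alter the extension to remove this difference.

We arrive at $g\in\pi_k\cG(\partial A)$ with $cg=\hat g$. Apply Step 3 once more, with $J=A$, and put $\omega=o_A(g)$. Then $\omega$ is fixed by $\varepsilon_{[m]}$, so $h(\omega)$ lies in the summand $\rH_i(K)$. By Step 2 it is the class asserted.

Finally, $f=g_\emptyset$ lies in $\varepsilon_U\pi_k(\cZ_U)$, and $k-|U|=i+2-p\leq n-1\leq2n-4$. By Lemmas~\ref{metastable} and~\ref{bottom}, this group embeds in $\rH_{i+1-p}(K_U)$, which is generated by boundaries of missing faces. The classes $w_{\sigma,U}$ are killed by every $\rho_j$ with $j\in U$, so by Lemma~\ref{outer} $f$ is a combination of them.
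\end{proof}

\begin{corollary}\label{proper}
Let $J\subseteq I$, let $K_J$ be $\lceil i/2\rceil$-neighbourly, and let $L$ be a proper subcomplex of $K_J$. Then the image of $\pi^s_i(|L|)\to\rH_i(K_I;\Z)$ lies in $h(\cW_0)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{outer} we may assume that $I=J=[m]$. Put $n=\lceil i/2\rceil+2$. If $i\leq n-2$ or $i\geq m-2$, then $\rH_i(K)$ is generated by boundaries of missing faces and we are done. Otherwise let $\alpha\in\pi^s_i(|L|)$. We need a face $A$ to which Proposition~\ref{systems} applies.

If $\dim K\leq i$, take any facet of $K$ not in $L$. If $K$ has an $(i+1)$-face $\tau$, take an $i$-face $A$ of $\tau$. The class $\alpha$ comes from the $i$-skeleton $K^{(i)}$. Add a multiple of $\partial\tau$ so that it has degree zero on $K^{(i)}/(K^{(i)}\setminus A)=S^i$. It then comes from $\pi_i^s(|K^{(i)}\setminus A|)$, and its image in $\rH_i(K)$ is unchanged.
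\end{proof}

\section{A Sullivan model for $\djk$}\label{sec:model}

The method of Section~\ref{sec:systems} cannot reach a hole. For that we use a rational model. The link between the minimal free resolution of $R$ and the Hurewicz image of $\zk$ is due to Amelotte and Briggs~\cite{AB}, who treated the classes reached from missing faces by linear syzygies. Here we use the nonlinear part of the resolution as well.

We begin with a form of Porter's description of higher products by $k$-invariants~\cite{P2}; see also~\cite{AA}. Let $X$ be simply connected of finite type, with minimal model $(\Lambda W,d)$, so that $W^s$ is dual to $\pi_s(X)\otimes\Q$~\cite{FHT}. Let $P$, $FW$ and $N$ be as before.

\begin{lemma}\label{postnikov}
A map $FW\to X_\Q$ gives rise to a map of differential graded algebras $\phi\colon\Lambda W^{<N}\to(H^*(P;\Q),0)$, and every such $\phi$ arises in this way. The entries of the resulting product $\omega$ are given by the linear part of $\phi$, and, with a sign independent of $y$,
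\[\langle y,\omega\rangle=\pm\langle\phi(dy),[P]\rangle\qquad\text{for all }y\in W^N.\]
\end{lemma}

\begin{proof}
The Postnikov section $X'$ of $X_\Q$ with homotopy groups in degrees less than $N$ has model $\Lambda W^{<N}$. As $P$ is formal, maps $P\to X'$ are represented by maps $\phi$. A map $FW\to X'$ extends over $P$, since $\pi_N(X')=0$. A map $FW\to X'$ also lifts to $X_\Q$, since $\dim FW<N$. The obstruction to extending such a lift over $P$ is $\omega$, regarded as an element of $H^{N+1}(P,FW;\pi_N(X_\Q))$. This group maps isomorphically to $H^{N+1}(P;\pi_N(X_\Q))$, where the obstruction becomes the pullback of the $k$-invariant $y\mapsto[dy]$.
\end{proof}

As $\djk$ is formal, its minimal model is the minimal multigraded resolution $M=\Q[v]\otimes\Lambda V\to R$. Here $V=\bigoplus_{q\geq1}V_q$ is graded by homological degree and has a multidegree in $\mathbb{N}^m$. The differential lowers $q$ by one and preserves the multidegree, and $M$ has no homology in positive homological degree. The \emph{weight} $j$ of an element is the sum of the entries of its multidegree. Its topological degree is $2j-q$, and we call $j-q$ its \emph{row}. Thus each $v_j$ has row $1$, and $d$ raises the row by $1$.

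Setting the variables $v_1,\ldots,v_m$ to zero gives the minimal model $(\Lambda V,\bar d)$ of $\zk$. It is connected to the Koszul algebra by the multigraded quasi-isomorphisms out of $M\otimes\Lambda(u_1,\ldots,u_m)$. So its cohomology lies in squarefree multidegrees, with $\rH^i(K_I;\Q)$ in multidegree $I$ and row $i+1$. A cohomology class pairs with $h(\omega)$ through the linear part of a representing cocycle.

\begin{lemma}\label{rows}
Let $K$ be $(n-2)$-neighbourly. Then $V$ lies in rows at least $n-1$. In rows at most $2n-3$, the reduced cohomology of $\Lambda V$ is the kernel of $\bar d$ on $V$. Every multihomogeneous element $y$ of this kernel has squarefree multidegree and satisfies $dy\in\Q[v]\otimes(\Q\oplus V)$. The kernel contains the part of $V$ in rows at most $2n-4$.
\end{lemma}

\begin{proof}
Suppose $y$ is a generator of row less than $n-1$, with homological degree as small as possible. Then $\bar dy$ is a sum of products of generators of row at least $n-1$, yet it has row less than $2n-2$. So $\bar dy=0$, and $y$ gives a nonzero cohomology class, contradicting Lemma~\ref{bottom}.

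It follows that $\Lambda^{\geq2}V$, which contains the image of $\bar d$, lies in rows at least $2n-2$. If $y\in V$ has row at most $2n-3$, then $dy$ has row at most $2n-2$. So any term of $dy$ in $\Q[v]\otimes\Lambda^{\geq2}V$ has constant coefficient and is a term of $\bar dy$. There is no such term if the row of $y$ is at most $2n-4$. All the assertions follow.
\end{proof}

\begin{proposition}\label{diagonal}
Let $K$ be $(n-2)$-neighbourly and not the boundary of a simplex, and let $i\leq2n-4$. Every nonzero $z\in\rH_i(K;\Q)$ has a nonzero multiple of the form $h(\omega)$, where $\omega\in[f,t_{[m]},\ldots,t_{[m]}]\subseteq\pi_*(\djk)$. The number $p$ of entries $t_{[m]}$ satisfies $1\leq p\leq i-n+3$, and $f$ has infinite order and degree at least $3$.
\end{proposition}

\begin{proof}
Put $q=m-i-1$ and $N=2m-q$. As $K$ is not the boundary of a simplex, $q\geq2$. Define $\delta\colon V_q\to V_{q-1}$ by taking the part of $dy$ in $\Q[v]\otimes V$ and setting every $v_j=1$. By minimality $\delta$ strictly lowers weight. Let $V'$ be the part of $V_q$ of weight less than $m$, which lies in rows at most $2n-4$. By Lemma~\ref{rows} we may regard $H=\rH^i(K;\Q)$ as a subspace of $V_q$ of multidegree $[m]$.

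We claim that $\delta$ maps $H$ injectively to $V_{q-1}/\delta V'$. Suppose that $\delta\xi=\delta\eta$ with $\xi\in H$ and $\eta\in V'$. By Lemma~\ref{rows}, $\eta=\sum_{J\subsetneq[m]}\eta_J$ with $\eta_J$ of multidegree $J$. The element
\[\xi'=\xi-\sum_Jv_{[m]-J}\,\eta_J\]
has multidegree $[m]$, and $d\xi'\in\Q[v]\otimes V_{q-1}$ by the same lemma. Setting every $v_j=1$ is injective in a fixed multidegree and sends $d\xi'$ to $\delta\xi-\delta\eta=0$. So $\xi'$ is a cycle of positive homological degree. It is then a boundary, hence decomposable, and so $\xi=0$.

By the claim there is a linear map $D\colon V_{q-1}\to\Q$ with
\[D(\delta V')=0\qquad\text{and}\qquad D(\delta\xi)=\langle\xi,z\rangle\quad\text{for }\xi\in H.\]
We may take $D$ to vanish in weights at least $m$. Let $j_0$ be the least weight in which $D$ is nonzero, and put $p=m-j_0$ and $k=2j_0-q+1$. Lemma~\ref{rows} gives $j_0\geq(q-1)+(n-1)$. Hence $k\geq3$ and
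\[1\leq p\leq i-n+3\leq n-1.\]

Let $P=S^k\times(S^2)^p$, which has dimension $N+1$. Let $x_0,x_1,\ldots,x_p$ be the generators of its cohomology and put $\ell=x_1+\cdots+x_p$. Define an algebra map $\phi\colon M\to H^*(P;\Q)$ by sending each of $v_1,\ldots,v_m$ to $\ell$, putting
\[\phi(y)=D(y)\,x_0\,\ell^{\,j-j_0}\qquad\text{for }y\in V_{q-1}\text{ of weight }j\geq j_0,\]
and sending all other generators to zero. We compute $\phi(dy)$ for a generator $y$. If $y\in V_1$, then $dy$ is a polynomial of degree at least $n$, and $\ell^n=0$. In general, the terms of $dy$ in $\Q[v]\otimes\Lambda^{\geq2}V$ are sent to zero because $x_0^2=0$. So $\phi(dy)=0$ unless $y\in V_q$ has weight $j>j_0$, and in that case
\[\phi(dy)=D(\delta y)\,x_0\,\ell^{\,j-j_0}.\]
If such a $y$ has degree less than $N$, then $y\in V'$ and this is zero.

Lemma~\ref{postnikov} therefore gives a product $\omega\in[f,t_{[m]},\ldots,t_{[m]}]$ in $(\djk)_\Q$. The entry $f$ is the restriction of $D$ to weight $j_0$, so it is nonzero. We have $\langle\xi,\omega\rangle=\pm\,p!\,\langle\xi,z\rangle$ for $\xi\in H$. The other summands of $H^N(\zk;\Q)$ have homological degree different from $q$, so they vanish on $\omega$. Thus $h(\omega)=\pm\,p!\,z$.

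It remains to pass from $(\djk)_\Q$ to $\djk$. The space $\zk$ is $(2n-2)$-connected and $2p\leq2n-2$. So the map $(S^2)^p\to(\mathbb{C}P^\infty)^m$ given by $\ell$ in each coordinate has a lift $\iota$ to $\djk$, which is unique up to homotopy both integrally and rationally. Let $FW'$ be the fat wedge of $(S^2)^p$. Homotopy classes of extensions of $\iota$ to $FW=(S^k\times FW')\cup(S^2)^p$ form the group $\pi_k(\mathrm{Map}(FW',\djk),\iota)$. Rationalising $\djk$ tensors this group with $\Q$, as $FW'$ is a finite complex~\cite[Theorem II.3.11]{HMR}. So after precomposing with a map of positive degree on $S^k$, our extension comes from $\djk$. This multiplies $f$ and $\omega$ by that degree.
\end{proof}

\section{Properties of $\tw$ for $NC$-complexes}

We now prove the results of the Introduction, apart from Theorem~\ref{sharp}. The space $\zk$ is a simply connected finite complex. So if elements of $\pi_*(\zk)$ have Hurewicz images forming a basis of $\rH_*(\zk;\Z)$, their wedge sum is a homotopy equivalence. If the images form a rational basis, the wedge sum is an equivalence after inverting finitely many primes.

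\begin{proof}[Proof of Theorem~\ref{main}]
Choose a basis of each $\rH_*(K_I;\Q)$ consisting of neighbourly cycles. Let $z$ be a basis element of dimension $i$, lying in an $\lceil i/2\rceil$-neighbourly complex $K_J$ with $J\subseteq I$. If $J$ is a missing face, take $\omega=w_J$. Otherwise take the product $\omega\in[f,t_J,\ldots,t_J]$ given by Proposition~\ref{diagonal} for $K_J$, with $n=\lceil i/2\rceil+2$. As $DJ_{K_J}$ is a retract of $\djk$, the entry $f$ still has infinite order. Now bracket $\omega$ with the $a_j$ for $j\in I-J$. By Lemma~\ref{outer}, the result has Hurewicz image a nonzero multiple of $z$. The wedge sum of these maps is a rational homotopy equivalence.

We arrange that each $f$ lies in $\cW$ by induction on the dimension of the corresponding sphere. The degree of $f$ is less than that dimension. The rational homotopy groups of a wedge of spheres are generated by the spheres under ordinary Whitehead products. So, by induction, $rf\in\cW$ for some $r>0$. Replace $\omega$ by $r\omega\in[rf,t_J,\ldots,t_J]$.
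\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
By Lemma~\ref{outer} and Corollary~\ref{proper}, $h(\cW_0)$ is all of the free abelian group $\rH_*(\zk;\Z)$. Choose elements of $\cW_0$ mapping to a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
Every element of $\cW_0$ of degree at least $3$ is a sum of coordinate products. So the first assertion follows from Proposition~\ref{necessary}. Now let $K$ be an $NC$-complex with no hole. Then $\rH_i(K_I;\Q)$ is spanned by cycles carried by circuits $L$ inside $\lceil i/2\rceil$-neighbourly complexes $K_J$ with $J\subseteq I$. If $L=K_J$, then $J$ is a missing face and Lemma~\ref{outer} applies. If $L\neq K_J$, then a nonzero multiple of the cycle comes from $\pi_i^s(|L|)$ and Corollary~\ref{proper} applies. Hence $h(\cW_0)$ spans $\rH_*(\zk;\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dimtwo}]
The conditions are necessary by Theorem~\ref{holes}. Assume them. Then each $\rH_*(K_I;\Z)$ is free. If $\dim K\leq2$, put $i=2$ and use Lemma~\ref{cliques}. In either case the homology of each $K_I$ is generated by boundaries of missing faces and by the homology of full subcomplexes $K_J$ that are $(i-1)$-neighbourly of dimension at most $i$. For such a $K_J$, the homology below degree $i$ is generated by boundaries of missing faces, by Lemma~\ref{bottom}. In degree $i$, either $J$ is a missing face or Lemma~\ref{lattice} applies. As $i-1\geq\lceil i/2\rceil$, the hypothesis of Theorem~\ref{integral} holds.
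\end{proof}

\section{Examples}

The first example shows both sides of Corollary~\ref{dimtwo}.

\begin{example}
Let $L$ be a triangulated closed connected orientable surface with $m\geq5$ vertices, and let $K$ be obtained by adding all missing edges. As $K$ is $1$-neighbourly of dimension $2$, there is an equivalence $\zk\simeq\bigvee_I\Sigma^{|I|+1}|K_I|$ by~\cite{IK1}. The proper full subcomplexes are homotopy equivalent to graphs and $\Sigma|K|$ is a wedge of spheres. So $\zk$ is a wedge of spheres. Its top sphere $S^{m+3}$ is not accounted for by the classes~\eqref{old}, since no missing face has four vertices.

The only possible hole is $K$ itself. If $K\neq L$ there is no hole, and $\tw$ is a sum of iterated coordinate products. If $K=L$, as for the seven-vertex torus, then $K$ is a hole and no sum of coordinate products detects the top sphere. In that case Proposition~\ref{diagonal} realises a nonzero multiple of the top homology class by a product in $[f,t_{[m]},t_{[m]}]$. The case $p=1$ cannot occur there, because $[f,t_{[m]}]=\sum_j[f,a_j]$.
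\end{example}

The next example shows the effect of our conventions.

\begin{example}
Let $A=\{1,2,3\}$ and $B=\{4,5,6\}$. The complex $K=(\partial A\ast\partial B)\cup A\cup B$ is the counterexample of~\cite{A}. It is $2$-neighbourly of dimension $3$, and the top sphere $S^{10}$ of $\zk$ comes from the proper subcomplex $\partial A\ast\partial B$. Proposition~\ref{systems} realises its homology class by a product in $[0,a_4,a_5,a_6]$, where the zero entry has degree $5$. Products with a null homotopic entry are not among those counted in~\cite{A}. Proposition~\ref{diagonal} realises a nonzero multiple of the same class by a product all of whose entries have infinite order.
\end{example}

We finish by adding a third factor to this join.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $A$, $B$ and $C$ be disjoint sets with three elements, which we call blocks. Put
\[L=\partial A\ast\partial B\ast\partial C,\qquad K=L\cup A\cup B\cup C.\]
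The missing faces of $K$ are the sets $X\cup j$, where $X$ is a block and $j\notin X$.

\medskip\noindent\textbf{Step 1}: \emph{The homotopy type.}
If $I$ is a union of $r\geq1$ blocks then $L_I\cong S^{2r-1}$, and for other nonempty $I$ the complex $L_I$ is a cone. So the homology of $K_I$ is free. It has a generator $\partial(X\cup j)$ for each block $X\subsetneq I$, and one more generator $[L_I]$ if $I$ is a union of two or three blocks. In the latter case $K_I$ is not pure. If $K_I$ has dimension $2$ and properly contains a block, then $I$ is a missing face. Hence there is no hole.

The classes $\partial(X\cup j)$ are spherical in $\zk$ by Lemma~\ref{outer}. The others come from the subspace formed by $\cZ_L=S^5\times S^5\times S^5$ and the three discs $\cZ_X=D^6$. Up to homotopy this subspace has three $10$-cells and one $15$-cell. The top attaching map is in the stable range and is null after suspension, so it is null. Thus all the homology of $\zk$ is spherical, $\zk$ is a wedge of spheres, and $H^{15}(\zk;\Q)=\rH^5(K;\Q)\cong\Q$.

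\medskip\noindent\textbf{Step 2}: \emph{The model.}
Choose $a\in A$, $b\in B$ and $c\in C$. Formulas below hold together with their images under cyclic permutation of the blocks, and $\sum$ denotes the sum over these permutations. As $M$ is a resolution, it contains multihomogeneous elements with
\begin{align*}
de_{X,j}&=v_Xv_j,\qquad de_{X,jk}=v_ke_{X,j}-v_je_{X,k}\qquad(j,k\notin X),\\
dg_{AB}&=v_{A-a}e_{B,a}-v_{B-b}e_{A,b},\\
dy_{jk}&=e_{A,j}e_{B,k}-v_jv_kg_{AB}-v_jv_{A-a}e_{B,ka}-v_kv_{B-b}e_{A,bj}\qquad(j,k\in C),\\
d\xi&=\sum\big(v_Cg_{AB}+v_{B-b}v_{C-c}e_{A,bc}\big).
\end{align*}
Indeed, direct substitution shows that each right side is a cycle. The elements $e_{X,j}$, $e_{X,jk}$, $g_{AB}$, $y_{jk}$ and $\xi$ have degrees $7$, $8$, $10$, $13$ and $15$.

The image of $\xi$ in $\Lambda V$ is a cocycle. The minimal model of $DJ_L$ is $\Q[v]\otimes\Lambda(s_A,s_B,s_C)$ with $ds_X=v_X$. A multigraded map from $M$ to it, modelling the inclusion, must send $e_{X,j}$, $e_{X,jk}$, $g_{AB}$ and $\xi$ to $v_js_X$, $0$, $s_As_B$ and $s_As_Bs_C$. So $\xi$ represents a generator of $H^{15}(\zk;\Q)$, whatever the choice of $a$, $b$ and $c$.

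Let $\omega$ be a product of degree $15$, with $\phi$ as in Lemma~\ref{postnikov}. Write $\ell_j=\phi(v_j)$ and $\ell_I=\phi(v_I)$, and let $E$ and $G$ denote the images of the elements $e$ and $g$. Up to sign, the value of $\xi$ on $\omega$ is given by
\[\Phi=\phi(d\xi)=\sum\big(\ell_CG_{AB}+\ell_{B-b}\ell_{C-c}E_{A,bc}\big),\]
and $\phi$ kills all the other differentials listed above. Let $\tau=\{j\mid\ell_j\neq0\}$. If $\tau$ contains no block, we can choose $a$, $b$ and $c$ so that $\ell_{A-a}=\ell_{B-b}=\ell_{C-c}=0$, and then $\Phi=0$. If $\tau$ is a block, say $\tau=C=\{1,2,3\}$, take $c=1$. The relations from $dy_{12}$, $de_{X,jk}$ and $dg_{CA}$ give
\begin{equation}\label{block}
\Phi=\ell_CG_{AB}=\ell_3E_{A,1}E_{B,2},\qquad\ell_kE_{X,j}=\ell_jE_{X,k},\qquad\ell_2\ell_3E_{A,1}=0.
\end{equation}
In every other case $\tau$ is not a face.

\medskip\noindent\textbf{Step 3}: \emph{Coordinate products.}
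Here the $\ell_j$ are sums of disjoint sets of generators. Since $\ell_\sigma=0$ for each missing face $\sigma$, the set $\tau$ is a face. So we need only consider~\eqref{block}. Write $H^*(P)=H_1\otimes H'$ with $\ell_1\in H_1$ and $\ell_2,\ell_3\in H'$. The image of $E_{A,1}$ in $(H_1/\ell_1H_1)\otimes H'$ is killed by $\ell_2$ and $\ell_3$. Using a linear section of $H_1\to H_1/\ell_1H_1$, we can therefore write
\[E_{A,1}=\ell_1x+x',\qquad\ell_2x'=\ell_3x'=0.\]
In the same way $E_{B,2}=\ell_2y+y'$ with $\ell_3y'=0$. The last relation in~\eqref{block} gives $\ell_1\ell_2\ell_3x=0$. Hence $\Phi=\ell_1\ell_2\ell_3xy=0$.

\medskip\noindent\textbf{Step 4}: \emph{Products in $[f,t,\ldots,t]$.}
As $\dim P=16$, the degree of $f$ is even. So $H^7(P)=0$ and every $E_{X,j}$ is zero. This settles the case~\eqref{block}. Suppose that $\tau$ is not a face. The $\ell_j$ are all multiples of one class $\ell$, so $\ell^4=0$. This kills the terms $\ell_{B-b}\ell_{C-c}E_{A,bc}$. Writing $C=\{1,2,3\}$, the relation $\ell_3\phi(dy_{12})=0$ now reads $\ell_CG_{AB}=0$. The same holds for the other blocks, so $\Phi=0$.
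\end{proof}

\end{document}
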